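\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Speed of propagation for stochastic Hamilton-Jacobi equations]{Which stochastic Hamilton-Jacobi equations have finite speed of propagation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smooth $H$ for which $du=H(Du)\,d\xi$ propagates Lipschitz data at finite speed for all signals $\xi$ in a class containing almost every Brownian path: they are the convex, the concave and the one-dimensional Hamiltonians. We also give smooth examples in dimension two, and a piecewise affine example in dimension one, for which the speed is infinite whenever $\xi$ has unbounded variation.
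\end{abstract}

\maketitle

\section{introduction}

When $H:\R^N\to\R$ is $C$-Lipschitz, the equation $\partial_t u=H(Du)$ carries information at speed at most $C$: the value of a viscosity solution at $(T,0)$ is determined by its initial values on $B(CT)$, the closed ball of radius $CT$ about the origin.

We study what remains of this property for
\begin{equation}\label{eq:HJ}
\partial_t u=H(Du)\,\dot\xi(t)\quad\mbox{on }(0,T)\times\R^N,
\end{equation}
with a merely continuous signal $\xi$. Lions and Souganidis \cite{LS98} constructed solutions when $H$ is a difference of convex functions. They also showed that a solution which is constant on a large ball stays constant on a smaller one. For two general solutions, the classical argument only gives a range of dependence of at most $C$ times the total variation of $\xi$.

Answering a question from \cite{So19}, Gassiat \cite{G17} proved that this bound is attained for $H(p)=|p_1|-|p_2|$, so that the range is infinite for Brownian motion. For convex $H$, Gassiat, Gess, Lions and Souganidis \cite{GGLS20} then showed that most oscillations of $\xi$ cancel, and that the Brownian range is finite (see also \cite{HKRS18}). These results leave out general nonconvex Hamiltonians, including all those in dimension one, and they suggest that convexity might be the dividing line.

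We show that there is exactly one more case. A smooth $H$ propagates Lipschitz data at finite speed for all \emph{tame} signals if and only if it is convex, concave, or a function of one coordinate plus a linear term. Tameness, defined below, bounds the number of small oscillations inside a larger one. We also extend the theorem of \cite{G17}, for all signals, to a class containing every indefinite quadratic form, and to an example in dimension one.

Brownian paths are tame. Their range of dependence is therefore finite for \emph{every} smooth $H$ in dimension one, with a bound depending on the Lipschitz constant of the data. In higher dimensions, we show that it is infinite for a generic $C^2$ Hamiltonian which is neither convex nor concave.

For an arbitrary smooth $H$ outside the three classes above, our signal with infinite range is built from $H$. We do not know whether Brownian motion itself has infinite range for every such $H$.

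\section{main results and proofs}

Signals are continuous functions on $[0,T]$ with $\xi(0)=0$. We write $\xi_{s,t}=\xi(t)-\xi(s)$, and denote by $\osc(s,t)$ and $V_{s,t}(\xi)$ the oscillation and the total variation of $\xi$ on $[s,t]$. Hamiltonians are differences of convex functions, and initial data are Lipschitz. Let $\rho^M_H(\xi)$ be the supremum of the $R\ge0$ for which there are two solutions of \eqref{eq:HJ}, with $M$-Lipschitz data, such that
$$u^1(0,\cdot)=u^2(0,\cdot)\mbox{ on }B(R),\qquad u^1(T,0)\ne u^2(T,0).$$
We set $\rho_H=\sup_M\rho_H^M$.

Given $\gamma\ge1$, we call $\xi$ \emph{$\gamma$-tame} if for each $\eps>0$ there is $C_\eps$ such that, for $0<\delta\le r\le1$, every time interval of oscillation at most $r$ can be cut into at most $C_\eps(r/\delta)^\gamma\delta^{-\eps}$ intervals of oscillation at most $\delta$. Cutting into equal pieces shows that this holds if, for each $\eps>0$ and all $s<t$,
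\begin{equation}\label{eq:holder}
c_\eps(t-s)^{1/\gamma+\eps}\le\osc(s,t)\le C_\eps(t-s)^{1/\gamma-\eps}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $H\in C^\infty(\R^N)$ and $\gamma\ge1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\rho_H^M(\xi)<\infty$ for every $M$ and every $\gamma$-tame $\xi$;
\item[(ii)] $H$ is convex, concave, or of the form $h(p\cdot e)+b\cdot p$ with $e,b\in\R^N$.
\end{enumerate}
If \emph{(ii)} fails, then \emph{(i)} fails for a signal which is H\"older continuous of every exponent less than $1$ and satisfies $\xi(0)\le\xi\le\xi(T)$.
\end{theorem}

For convex $H$, a signal with this last property gives the same solution at time $T$ as a linear one \cite{GGLS20}. The next two results hold for all signals.

\begin{theorem}\label{thm:ruled}
Suppose that $H\in C^1(\R^N)$ is affine on a segment $[p,q]$ and that $DH(p)\neq DH(q)$. Then, for $M>\max(|p|,|q|)$,
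$$\rho_H^M(\xi)\ge\tfrac12|DH(p)-DH(q)|\,V_{0,T}(\xi).$$
\end{theorem}

This applies to every indefinite quadratic form. For $H=\frac12(p_1^2-p_2^2)$ it meets the classical upper bound, so that $\rho_H^M(\xi)=MV_{0,T}(\xi)$.

\begin{theorem}\label{thm:example}
For $N=1$ and $H(p)=|p|-|p-1|-p$, one has $\rho_H(\xi)=V_{0,T}(\xi)$.
\end{theorem}

\begin{corollary}\label{cor:BM}
Let $W$ be a Brownian motion.
\begin{enumerate}
\item[(a)] If $N=1$ and $H$ is smooth, then almost surely $\rho^M_H(W)<\infty$ for all $M$.
\item[(b)] For $N=1$, there is a difference of convex functions $H$ with $\rho^1_H(W)=\infty$ almost surely.
\item[(c)] Let $N\ge2$. Among the $H\in C^2(B(1))$ which are neither convex nor concave, those with $\rho^1_H(W)=\infty$ almost surely form a dense $G_\delta$ set.
\end{enumerate}
\end{corollary}

Informally, a saddle point of $H$ lets a perturbation travel along a kink of the solution, as in \cite{G17}, by using one characteristic when $\xi$ rises and another when it falls. In dimension one the perturbation must cross the kinks and the regions between them. If $H$ is smooth, the past oscillations of $\xi$ make $H'(\partial_xu)$ nearly constant on most short intervals, and these intervals slow the perturbation down at every scale.

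\subsection{Preliminaries}
We use the following standard facts.

\smallskip\noindent
(P1) The solution map preserves order and bounds on directional derivatives, and commutes with translations and the addition of constants. For $M$-Lipschitz data it depends only on $H=H_1-H_2$ on $B(M)$. It is Lipschitz in $\xi$ for the uniform norms, with a constant controlled by $\sup_{B(M)}(|H_1|+|H_2|)$; see \cite{LS98,So19,LSS22}. Hence $\rho_H^M$ is lower semicontinuous in $\xi$. By truncation, its value does not change if only bounded data are allowed. Adding an affine function to $H$ does not affect its finiteness.

\smallskip\noindent
(P2) (Hopf's formula \cite{BE84}.) If $u(s,\cdot)$ is convex and $\xi$ is linear on $[s,t]$, then $u(t,\cdot)$ is convex, and its Legendre transform is the convex envelope of $u(s,\cdot)^*-\xi_{s,t}H$. There is a symmetric formula for concave data.

\smallskip\noindent
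(P3) Let $N=1$, and consider the region between two continuous curves, or on one side of a continuous curve. If two solutions are ordered on its initial and lateral boundary, they are ordered inside. This is classical for piecewise linear $\xi$ and follows in general from (P1).

\smallskip\noindent
(P4) Let $\xi$ be piecewise linear and let $f,g$ be differences of two solutions. For $\sigma'<\sigma$, the value $f(\sigma,x)$ lies between the extreme values of $f(\sigma',\cdot)$ on a ball of radius $C(\sigma-\sigma')$ about $x$. By iteration and compactness, each point is the end of a Lipschitz curve along which $f$ is at least its final value, and of one along which it is at most that value. Also, let $D(\sigma)$ be the maximum of $f(\sigma,x')-g(\sigma,x)$, or of $f(\sigma,x')$, under continuous inequality constraints. If it is attained where all constraints are strict, then $D(\sigma')\ge D(\sigma)$ for $\sigma'<\sigma$ close to $\sigma$.

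\subsection{Propagation along a kink}
Given $p_0\in\R^N$ and orthonormal vectors $e_1,e_2$, consider solutions of the form $p_0\cdot z+u(t,x,y)$, where $x=z\cdot e_1$ and $y=z\cdot e_2$. They reduce \eqref{eq:HJ} to a planar equation with Hamiltonian $H(\eta,p):=H(p_0+\eta e_1+pe_2)$. Put $h(p)=H(0,p)$ and $k(p)=\partial_\eta H(0,p)$. For $a<b$ and $\eps_0\in(0,1]$, let $u^1,u^2$ be the solutions with data
$$u^1(0,y)=\max(ay,by),\qquad u^2(0,x,y)=\max(ay,by)+\eps_0x_+.$$
Let $U(t,p)$ and $\tilde U(t,\eta,p)$ be their Legendre transforms in space, and set
$$Z(t,p)=\liminf_{\eta\downarrow0}\frac{U(t,p)-\tilde U(t,\eta,p)}{\eta},\qquad p\in[a,b].$$
Note that $Z(0,\cdot)=0$.

\begin{lemma}\label{lem:rules}
Let $H\in C^1$.
\begin{enumerate}
\item[(a)] If $s<t$ and $U(t,p)=U(s,p)-h(p)\xi_{s,t}$, then $Z(t,p)\ge Z(s,p)+k(p)\xi_{s,t}$.
\item[(b)] If $U(t,\cdot)$ is affine on an interval which contains $q$ and has $p$ in its interior, then $Z(t,p)\ge Z(t,q)$.
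\item[(c)] If the two data are $M$-Lipschitz on $\R^N$, then $\rho^M_H(\xi)\ge Z(T,p)$ for $a<p<b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparison with affine solutions gives $\tilde U(t,\cdot)\le\tilde U(s,\cdot)-\xi_{s,t}H$, and (a) follows.

For (b), write $p=\theta q+(1-\theta)q'$ with $0<\theta<1$ and $q'$ in the interval. Since $\tilde U$ is convex and $u^2\ge u^1$,
$$\tilde U(t,\eta,p)\le\theta\,\tilde U(t,\eta/\theta,q)+(1-\theta)U(t,q').$$
Subtract this from $U(t,p)=\theta U(t,q)+(1-\theta)U(t,q')$ and divide by $\eta$.

For (c), let $0<R<Z(T,p)$ and let $y$ be a subgradient of $U(T,\cdot)$ at $p$. For small $\eta>0$,
$$u^2(T,-R,y)\ge-\eta R+py-\tilde U(T,\eta,p)>py-U(T,p)=u^1(T,y),$$
whereas the data agree on $\{x\le0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ruled}]
The vector $DH(q)-DH(p)$ is orthogonal to $q-p$. Take $e_1$ and $e_2$ along these two vectors, and let $[a,b]$ parametrize the segment. Then $U(t,\cdot)=-\xi(t)h$ is affine at all times, so (a) and (b) always apply. Fix $a',b'\in(a,b)$ and a partition of $[0,T]$ with increments $\Delta_j$. Using the slope $b'$ when $\Delta_j\ge0$ and $a'$ otherwise, we get
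$$\rho^M_H(\xi)\ge\frac{k(b')-k(a')}2\sum_j|\Delta_j|+\frac{k(b')+k(a')}2\,\xi(T)$$
if $\eps_0$ is small. Reversing $e_1$ and exchanging $a'$ and $b'$ changes only the sign of the last term, which can therefore be dropped. Let $a'\to a$ and $b'\to b$, and take the supremum over partitions.
\end{proof}

\begin{proposition}\label{prop:saddle}
Let $H$ be smooth, with $D^2H$ indefinite at some point. Then $\rho^M_H(\xi)=\infty$ for some $M$ and some $1$-tame $\xi$ with the properties stated in Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
Restrict $H$ to a plane on which its Hessian is indefinite at that point. Locally there is a smooth unit vector field $e$ with $D^2H(e,e)=0$, and then $D^2H(e,e^\perp)\ne0$.

Suppose first that $D^3H(e,e,e)\neq0$ at some $p_0$. Take $e_2=\pm e$ and $e_1=\pm e^\perp$ there, and subtract an affine function from $H$, so that
$$h''(0)=0,\qquad h'''(0)>0,\qquad k(0)=0,\qquad k'(0)<0.$$
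Fix $b\in(0,1]$ with $h'''>0$ on $[-b,b]$, and $M=|p_0|+2$. Below, $a<0$ is close to $0$, and $c,C>0$ do not depend on $a$.

\emph{Step 1: one cycle.} Let $a\le q<q'\le3a/4$ and $\delta>0$, and suppose that $U(s,\cdot)$ is affine on $[q,b]$. We find $\tau$ with
\begin{equation}\label{eq:tau}
ca^2\delta\le\tau-\delta\le Ca^2\delta
\end{equation}
and the following property. If $\xi$ falls linearly by $\delta$ on $[s,s']$ and rises linearly by $\tau$ on $[s',s'']$, then
\begin{equation}\label{eq:cycle}
U(s'',\cdot)\mbox{ is affine on }[q',b],\qquad Z(s'',0)\ge Z(s,0)+c|a|\delta.
\end{equation}

In computing envelopes we may subtract an affine function, so assume that $U(s,\cdot)\ge0$, with equality on $[q,b]$. Put $f=U(s,\cdot)+\delta h$, and let $\ell_r$ be the tangent to $h$ at $r$. Let $d$ be the least $r\in[0,b]$ such that $\delta\ell_r\le f$ on $[a,b]$. Recall that $h$ is strictly concave on $[a,0]$ and strictly convex on $[0,b]$. For $r=2|a|/3$ we have
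$$h(a)-\ell_r(a)=\tfrac16h'''(0)(a-r)^2(a+2r)+O(a^4)>0,$$
so $\ell_r\le h$ on $[a,b]$. Also $\ell_0(q)>h(q)$. Thus $0<d\le2|a|/3$.

By minimality, $\delta\ell_d$ touches $f$ in $[a,0)$. By strict concavity it does so in $[a,q]$. For $r\ge d$ we have $\ell_r\le\ell_d$ on $[a,0]$, so $\delta\ell_r\le f$. Hence, by (P2),
$$U(s',\cdot)=\delta\ell_d\ \mbox{ on }[q,d],\qquad U(s',\cdot)=f=\delta h\ \mbox{ on }[d,b].$$

Let
$$\psi(r)=\int_r^b(b-p)h''(p)\,dp=\psi(0)-\tfrac b2h'''(0)r^2+O(r^3),$$
and take $\tau=\delta\psi(d)/\psi(q')$. Since $\psi(0)>0$ and $d\le\frac23|a|<\frac34|a|\le|q'|\le|a|$, we have \eqref{eq:tau}. The function $g=U(s',\cdot)-\tau h$ is convex on $[a,0]$ and concave on $[0,b]$, and
$$g(b)-g(q')-g'(q')(b-q')=\delta\psi(d)-\tau\psi(q')=0.$$
So its tangent at $q'$ lies below it and touches it again at $b$. Therefore $U(s'',\cdot)$ is affine on $[q',b]$ and equals $g$ at $q'$. Lemma \ref{lem:rules} now gives
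$$Z(s'',0)\ge Z(s',q')+k(q')\tau\ge Z(s',d)+k(q')\tau\ge Z(s,0)-k(d)\delta+k(q')\tau.$$
As $k(d)\le0$ and $k(q')\ge c|a|$, this proves \eqref{eq:cycle}.

\emph{Step 2: starting the cycles.} Suppose that $\xi$ is piecewise linear on $[0,s]$, with $\xi<\xi(s)$ on $[0,s)$. We claim that, for $|a|$ small, $U(s,\cdot)$ is affine on $[a,b]$ and $Z(s,0)\ge0$.

Let $\chi_\pm$ solve $-\chi_\pm''=(h'')_\pm$ and vanish at $a$ and $b$. We have $|\chi_-'|\le Ca^2$, while $\chi_+$ is concave with $\chi_+(b/2)\ge c$. Hence $0\le\chi_-\le\mu\chi_+$, where $\mu=O(a^2)$. Let $\hat U\le0$ be $U$ minus its chord over $[a,b]$. A linear piece of $\xi$ with increment $\Delta$ replaces $\hat U$ by the convex envelope of $\hat U+\Delta(\chi_+-\chi_-)$. So a bound $\hat U\ge-\lambda\chi_+$ is preserved with $\lambda$ replaced by $(\lambda-\Delta+\mu|\Delta|)_+$. Starting from $\lambda=0$, we end with
$$\lambda=\max_{t\le s}\big(\mu V_{t,s}(\xi)-\xi_{t,s}\big),$$
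which is $0$ for small $\mu$. Finally $U(t,a)=-h(a)\xi(t)$ for all $t$, so $Z(s,0)\ge Z(s,a)\ge k(a)\xi(s)\ge0$.

\emph{Step 3: the signal.} Put $\xi(t)=t$ up to $t_1=T/2$. Suppose that $\xi$ is piecewise linear on $[0,t_j]$, with $0\le\xi(t)\le t$ and $\xi(t_j)=t_j$. Choose $a$, and with it $u^1$ and $u^2$, so that Step 2 applies at $t_j$. Append $n$ cycles with $\delta=j/(c|a|n)$, letting $q$ increase from $a$ to $3a/4$ in equal steps. Run each cycle at constant speed in time $\tau-\delta$, so that $\xi(t)=t$ at both of its ends. At the end $t_{j+1}$ of this block, $Z(t_{j+1},0)\ge j$. The signal stopped at $t_{j+1}$ thus has $\rho_H^M\ge j$, and it has a uniform neighbourhood on which $\rho^M_H>j-1$.

By \eqref{eq:tau}, the block lasts at most $Cj|a|$. On it, $0\le t-\xi(t)\le2\delta$ and $1\le|\dot\xi|\le Ca^{-2}$. Taking $|a|$ small and then $n$ large, we make its length and oscillation as small as we wish, with $a^{-2}\le\log(1/\delta)$. We can therefore arrange that $t_j\uparrow t_\infty\le T$ and that the limit signal, extended by a constant, lies in all the above neighbourhoods. Then $\rho^M_H(\xi)=\infty$ and $0\le\xi\le\xi(T)$.

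On each cycle, $t-\xi(t)$ vanishes at the ends, is at most $2\delta$, and is $C\log(1/\delta)$-Lipschitz. So $\xi$ is H\"older of every exponent less than $1$. An interval $[s,t]\subset[0,t_\infty]$ either contains two fixed points of $\xi$ at distance at least $(t-s)/3$, or has a third of its length in one cycle. In both cases $\osc(s,t)\ge(t-s)/6$. Thus \eqref{eq:holder} holds on $[0,t_\infty]$ with $\gamma=1$, and $\xi$ is $1$-tame.

\smallskip
It remains to treat the case where $D^3H(e,e,e)$ vanishes identically. Differentiating $D^2H(e,e)=0$ along $e$ gives $D^2H(e,\partial_ee)=0$. Since $\partial_ee\perp e$, it follows that $\partial_ee=0$. The integral curves of $e$ are then segments on which $H$ is affine and $DH$ is not constant. By Theorem \ref{thm:ruled}, any signal of unbounded variation has infinite range. The signal constructed above for $H(\eta,p)=p^3-\eta p$ is one such signal.
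\end{proof}

\subsection{Finite speed in dimension one}

\begin{proposition}\label{prop:1d}
If $N=1$, $H=h$ is smooth and $\xi$ is $\gamma$-tame, then $\rho^M_h(\xi)<\infty$ for all $M$.
\end{proposition}

Fix $M$ and assume, as we may, that $h'(0)=0$. Put
$$G(p)=\int_0^p|h''|,\qquad\omega_*=1+G(M)-G(-M),$$
so that $|h'(p)-h'(q)|\le|G(p)-G(q)|$. In the next two lemmas $\xi$ is piecewise linear and $u$ is a solution with $M$-Lipschitz datum. We write $w=G(\partial_xu)$, evaluated only where $u(t,\cdot)$ is differentiable.

Let $0<\omega\le\omega_*$, $\osc(s,t)\le\delta$ and $L=100\,\omega\delta$. For $|p_0|\le M$, consider a characteristic $X(\sigma)=X(s)-h'(p_0)\xi_{s,\sigma}$. We call $\{|x-X(\sigma)|\le L\}$ an \emph{$(\omega,\delta)$-tube for $u$ over $[s,t]$}, with axis $X$ and slope $p_0$, if
$$|w(\sigma,x)-G(p_0)|\le\omega\quad\mbox{for }s\le\sigma\le t,\ |x-X(\sigma)|<L.$$
In the tube $\partial_xu\le\bar p$, where $\bar p$ is the largest number in $[-M,M]$ with $G(\bar p)\le G(p_0)+\omega$.

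We use barriers of the kind introduced in \cite{LS98}. Let $A_p(\sigma,x)=px+h(p)\xi(\sigma)$. For $z\in\R$ and $p\le\bar p$ with $G(p)\ge G(p_0)-\omega$, define
\begin{align*}
\Psi^-(\sigma,x)&=\min_{p\le r\le\bar p}\Big\{(r-p)(x-z)+(h(r)-h(p))\xi_{s,\sigma}+\delta\int_p^r(G-G(p))\Big\},\\
\Psi^+(\sigma,x)&=\max_{p\le r\le\bar p}\Big\{(r-p)(x-z)+(h(r)-h(p))\xi_{s,\sigma}-\delta\int_p^r(G-G(p))\Big\}.
\end{align*}
At all times the first bracket is convex in $r$ and the second is concave. Hence $A_p+\Psi^\pm$ are solutions on $[s,t]$, by (P2). Let $Y(\sigma)=z-h'(p)\xi_{s,\sigma}$. Differentiating in $r$ shows that $\Psi^-\le0$ vanishes for $x\ge Y$ and that $\Psi^+\ge0$ vanishes for $x\le Y$. On the other side of $Y$, the slope $r$ of $A_p+\Psi^\pm$ equals $\bar p$ when $|x-Y|>4\omega\delta$. At time $s$, it either equals $\bar p$ or satisfies $G(r)=G(p)+|x-z|/\delta$.

The first lemma is a regularizing effect. The idea of bounding the past width of an oscillation from below, and then counting oscillations, is due to Marconi \cite{M18} for deterministic conservation laws. We need a version which is local, uniform in $\xi$, and loses only an arbitrarily small power.

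\begin{lemma}\label{lem:count}
Let $\theta>0$. Suppose that $u$ has an $(\omega,\delta)$-tube over $[s,t]$ and that $\osc(s,t)\ge\delta/4$. Let $[a_i,b_i]$ be disjoint subintervals of $[X(t)-L/2,X(t)+L/2]$, with $\lambda_i:=|w(t,b_i)-w(t,a_i)|\ge\lambda>0$. Then
$$\sum_i\lambda_i\le C\omega\lambda^{-\theta},$$
where $C$ depends only on $h$, $M$ and $\theta$.
\end{lemma}

\begin{proof}
For an interval $I\subset[-M,M]$, let $\mathfrak d(I)$ be the uniform distance on $I$ from $h$ to the affine functions, and let $\nu=\mathfrak d(I)/|I|$. For $0<l\le|I|$ and $m\ge3$, the interpolation inequality for derivatives gives $\sup_I|h''|\le C_m(l^{-2}\mathfrak d(I)+l^{m-2})$. If $0<\nu<1$, the choice $l=|I|\nu^{1/m}$ yields $\int_I|h''|\le C_m\nu^{1-2/m}$. This bound is trivial for the other values of $\nu$. Taking $m$ large, we obtain
\begin{equation}\label{eq:interp}
\frac{\mathfrak d(I)}{|I|}\ge c\Big(\int_I|h''|\Big)^{1+\theta/2}.
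\end{equation}

Suppose that $x_0<y_1<x_1<\dots<y_n<x_n$ lie within $L/2$ of $X(t)$, with $w(t,y_i)\ge\max(w(t,x_{i-1}),w(t,x_i))+\Lambda$ for some $\Lambda>0$. We first prove that
\begin{equation}\label{eq:bumps}
n\le C\omega\Lambda^{-1-\theta}.
\end{equation}
As $\Lambda\le2\omega\le2\omega_*$, we may assume $n\ge3$. Take $\eta>0$ small, depending on everything fixed so far, and put $v(\sigma,x)=(u(\sigma,x+\eta)-u(\sigma,x))/\eta$. By (P4) there are curves $\Gamma_i$ on $[s,t]$, ending at $x_i$, along which $v\le v(t,x_i)$. A curve ending at $y_i$ along which $v\ge v(t,y_i)$ can meet neither $\Gamma_{i-1}$ nor $\Gamma_i$. Hence $\Gamma_0<\dots<\Gamma_n$.

\emph{Step 1: the curves $\Gamma_1,\dots,\Gamma_{n-1}$ stay in the tube.} Fix $p$ with $\partial_xu(t,x_1)<p<\partial_xu(t,y_1)$. Let $f=u-A_p$ and $g=f-\Psi^-$, with $z=X(s)-3L/4$. Then $g\ge f$, with equality for $x\ge X-L/2$, and $g$ is nonincreasing in $x$ on $[X-L,X-4L/5]$. Set
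$$D(\sigma)=\max\{f(\sigma,x')-g(\sigma,x):\ X(\sigma)-L\le x\le x'\le\Gamma_1(\sigma)+\eta\}.$$
Since $\partial_xf(t,y_1)>0$, we have $D(t)\ge D_0$ for some $D_0>0$ independent of $\eta$.

Suppose $D(\sigma)\ge D_0$ and consider a maximizing pair. Then $x'>X-4L/5$, since otherwise $f(x')\le g(x')\le g(x)$. So we may take $x\ge X-4L/5$. Next, $D_0\le f(x')-f(x)\le2M(x'-x)$, so $x'-x>\eta$. Finally $x'\ne\Gamma_1+\eta$, because $v<p$ on $\Gamma_1$ gives $f(\Gamma_1)>f(\Gamma_1+\eta)$. All constraints are thus strict. By (P4) and continuity, $D\ge D_0$ and $\Gamma_1+\eta>X-4L/5$ throughout $[s,t]$. Hence $\Gamma_1>X-L$. The same argument for $-u(\sigma,-x)$, which is a solution driven by $-\xi$, gives $\Gamma_{n-1}<X+L$.

\emph{Step 2: the width of a bump.} Fix $i$ and put
$$\alpha=\max(v(t,x_{i-1}),v(t,x_i)),\qquad\beta(\sigma)=\max_{[\Gamma_{i-1}(\sigma),\Gamma_i(\sigma)]}v(\sigma,\cdot),\qquad d_i=\Gamma_i-\Gamma_{i-1}.$$
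Given $\tau\le t$, take a curve $\Gamma$ on $[s,\tau]$ which ends at a point realizing $\beta(\tau)$ and along which $v\ge\beta(\tau)$. It stays between $\Gamma_{i-1}$ and $\Gamma_i$. Thus $\beta$ is nonincreasing and $G(\beta)-G(\alpha)\ge\Lambda/2$. In particular $c\Lambda\le\beta-\alpha\le2M$.

Let $\alpha<p<\beta(\tau)$ and $f=u-A_p$. The increment $f(x+\eta)-f(x)$ is negative on $\Gamma_{i-1}$ and $\Gamma_i$, and positive on $\Gamma$. Hence neither
$$\min_{[\Gamma_{i-1},\Gamma+\eta]}f\qquad\mbox{nor}\qquad\max_{[\Gamma,\Gamma_i+\eta]}f$$
is attained at an endpoint. By (P4), the first is nondecreasing in time and the second is nonincreasing. So $f(\tau,\Gamma(\tau))$ lies between their values at any time $\sigma<\tau$. Summing the bound $v\le\beta(\sigma)$ over steps of length $\eta$ shows that these two values are within $(\beta(\sigma)-\alpha)d_i(\sigma)+C\eta$ of $f(\sigma,\Gamma(\sigma))$. As a function of $p$, the difference $f(\sigma,\Gamma(\sigma))-f(\tau,\Gamma(\tau))$ is $\xi_{\sigma,\tau}h(p)$ plus an affine function. Therefore
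\begin{equation}\label{eq:width}
|\xi_{\sigma,\tau}|\;\mathfrak d([\alpha,\beta(\tau)])\le(\beta(\sigma)-\alpha)\,d_i(\sigma)+C\eta.
\end{equation}

Let $J$ be the least positive integer with $2^Jc\Lambda>2M$. Choose $\tau_0>\dots>\tau_J$ in $[s,t]$, independent of $i$, with $|\xi_{\tau_{j+1},\tau_j}|\ge\delta/(4J)$. For some $j<J$, depending on $i$, we have $\beta(\tau_{j+1})-\alpha\le2(\beta(\tau_j)-\alpha)$. For small $\eta$, \eqref{eq:width} and \eqref{eq:interp} then give
$$d_i(\tau_{j+1})\ge c\,\delta\Lambda^{1+\theta/2}/J.$$
By Step 1, $d_2+\dots+d_{n-1}\le2L$ at each time. Hence $n-2\le CJ^2\omega\Lambda^{-1-\theta/2}$, which proves \eqref{eq:bumps}.

\emph{Step 3: summation.} We may assume that there are finitely many intervals. Let $\bar w$ interpolate $w(t,\cdot)$ linearly between their endpoints. An \emph{excursion} above a level $r$ is a component of $\{\bar w>r\}$ with $\bar w=r$ at both ends. Its height is the maximum of $\bar w-r$ on it. Let $E(r)$ be the number of excursions above $r$ of height at least $\lambda/2$. At most $2E(r)+2$ of the intervals cross the band $[r,r+\lambda/2]$. Integrating over the range of $\bar w$ gives
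$$\tfrac12\sum_i\lambda_i\le\sum_i(\lambda_i-\lambda/2)\le4\omega+2\int E(r)\,dr.$$
The excursions with height in $[\Lambda,2\Lambda)$ above the levels $r+2\Lambda\mathbb Z$ are pairwise disjoint. Their maxima, and the minima separating them, can be taken at interpolation points, so \eqref{eq:bumps} bounds their number. These heights thus contribute at most $C\omega\Lambda^{-\theta}$ to the integral. Summing over $\Lambda=2^{j-1}\lambda$, $j\ge0$, completes the proof.
\end{proof}

\begin{lemma}\label{lem:persist}
Suppose that $u$ has an $(\omega,\delta)$-tube over $[s,t]$, that $\osc(s,t)\le\delta'\le\delta/20$, and that $0<\omega'\le\omega$. Let $y$ satisfy $|y-X(s)|\le L/4$ and
\begin{equation}\label{eq:good}
|w(s,x)-w(s,y)|\le\frac{\omega'}2+\frac{|x-y|}{300\,\delta'}\quad\mbox{for }|x-y|\le L/8.
\end{equation}
Then $u$ has an $(\omega',\delta')$-tube over $[s,t]$ with slope $p'=\partial_xu(s,y)$, whose axis $X'$ starts at $y$.
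\end{lemma}

\begin{proof}
We prove the upper bound on $w$; the lower bound follows by considering $-u$. There is nothing to prove unless $G(p)=G(p')+\omega'$ for some $p<\bar p$. Form $\Psi^\pm$ with this $p$, with $\delta'$ in place of $\delta$, and with $z=y\pm101\omega'\delta'$. Then $\Phi=A_p+\Psi^-+\Psi^+$ is a solution, since it coincides locally with one of $A_p+\Psi^\pm$. Its slope is $p$ for $|x-X'|<100\omega'\delta'$. Its slope is $\bar p$ for $|x-X'|>106\omega\delta'$, and so for $|x-X'|\ge L/16$.

Consider $g=u-\Phi$ on $\{|x-X'|\le L/8\}$, which lies in the given tube. By \eqref{eq:good}, $g(s,\cdot)$ is nonincreasing. At all times, $g$ is nonincreasing in $x$ on the two parts where $|x-X'|\ge L/16$. Hence $\max_{x\le x'}(g(\sigma,x')-g(\sigma,x))$, when positive, is attained where the constraints are strict. It vanishes at time $s$, so by (P4) it is never positive. Thus $\partial_xu\le\partial_x\Phi$, as required.
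\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:1d}]
Choose $\kappa\in(1,2)$ and then $\theta>0$ so that
$$(\gamma+1)(\kappa-1/\kappa)<1,\qquad\kappa\big(1-2(\gamma+1)\theta\big)>1.$$
Let $\delta_{k+1}=\delta_k^\kappa$ and $m_k=(\delta_k/\delta_{k+1})^{\gamma+1}$, where $\delta_0$ is small, depending only on $h$, $M$, $\gamma$ and $\xi$. Let $\xi^n$ interpolate $\xi$ linearly at $0$, at $T$, and at the successive times at which $\xi$ has moved by $\delta_{n+1}/16$. Then $\|\xi^n-\xi\|_\infty\le\delta_{n+1}/8$. By lower semicontinuity, it suffices to bound $\rho^M_h(\xi^n)$ uniformly in $n$.

From now on, oscillations and solutions refer to $\xi^n$. Tameness of $\xi$, with $\eps=(1-1/\kappa)/2$, has two consequences when $\delta_0$ is small.
\begin{enumerate}
\item[(T1)] For $k\le n$, an interval of oscillation at most $\delta_k$ can be cut into at most $m_k$ intervals of oscillation at most $\delta_{k+1}/2$.
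\item[(T2)] An interval of oscillation at most $\delta_{n+1}$ contains at most $C\delta_{n+1}^{-\eps}$ interpolation times. So the variation of $\xi^n$ on it is at most $\delta_n$.
\end{enumerate}

Let $u^1,u^2$ be solutions with $M$-Lipschitz data. Fix $j\le n$, and for $j\le k\le n$ put
$$\omega_k=\omega_*(\delta_k/\delta_j)^{2(\gamma+1)},\qquad L_k=100\,\omega_k\delta_k.$$
We prove the following statement by downward induction on $k$.

\smallskip
$(\mathrm C_k)$ \emph{Let $s<t<t'$, with $\osc(s,t)=\delta_k/2$ and $\osc(t,t')\le\delta_{k+1}/2$. Suppose that $u^1$ and $u^2$ have $(\omega_k,\delta_k)$-tubes over $[s,t']$ with the same slope and the same axis $X$, and that they agree in this tube up to time $t$. Then they agree on $X$ up to time $t'$.}
\smallskip

Let $k=n$. In the frame moving with $X$, the Hamiltonian is $\omega_n$-Lipschitz on an interval containing the slopes of both solutions in the tube. By (T2), the classical range of dependence on $[t,t']$ is at most $\omega_n\delta_n<L_n$. This gives $(\mathrm C_n)$.

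Now let $k<n$ and assume $(\mathrm C_{k+1})$. Choose $s'\in(s,t)$ with $\osc(s',t)=\delta_{k+1}/2$. Then $\osc(s,s')\ge\delta_k/4$ and $\osc(s',t')\le\delta_{k+1}$. Call a differentiability point $y$ within $L_k/4$ of $X(s')$ \emph{good} if \eqref{eq:good} holds at time $s'$ with $(\omega',\delta')=(\omega_{k+1},\delta_{k+1})$. This condition is the same for $u^1$ and $u^2$.

A point which is not good is an endpoint of an interval across which $w$ changes by some $\lambda>\omega_{k+1}/2$, and whose length is at most $300\,\delta_{k+1}\lambda$. By Vitali's covering lemma and Lemma \ref{lem:count}, these points have outer measure at most
$$C\delta_{k+1}\omega_k\omega_{k+1}^{-\theta}\le CL_k\,\delta_{k+1}^{1-2(\gamma+1)\theta}/\delta_k\le L_k/16.$$

By (T1), there are times $t=t_0<\dots<t_m=t'$ with $m\le m_{k+1}$ and $\osc(t_{i-1},t_i)\le\delta_{k+2}/2$. Since $L_k/L_{k+1}\ge m_{k+1}\delta_k/\delta_{k+1}\ge128m$, each of the two intervals $L_k/8\le\pm(y-X(s'))\le L_k/4$ contains $m$ good points at mutual distances at least $4L_{k+1}$. By Lemma \ref{lem:persist}, each of these points starts an $(\omega_{k+1},\delta_{k+1})$-tube over $[s',t']$, common to $u^1$ and $u^2$.

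Relative to $X$, the axes of these tubes move by at most $\omega_k\delta_{k+1}$. So the small tubes stay inside the large one, each on its own side of $X$. By \eqref{eq:good}, the distance $d$ between two axes on the same side changes by at most $\omega_{k+1}\delta_{k+1}/2+d/300<d/2$. The small tubes are therefore disjoint.

Number the axes on each side from the outside in. We claim that $u^1=u^2$ between the two $i$-th axes during $[s',t_i]$. The solutions agree in the two $i$-th tubes during $[s',t_{i-1}]$, by hypothesis if $i=1$ and by the claim for $i-1$ otherwise. Since $\osc(s',t_{i-1})\ge\delta_{k+1}/2$, we may apply $(\mathrm C_{k+1})$ with a suitable initial time in $[s',t_{i-1})$. So they agree on both axes up to time $t_i$, and (P3) proves the claim. The case $i=m$ gives $(\mathrm C_k)$.

Every vertical line is the axis of an $(\omega_*,\delta_j)$-tube with slope $0$, over any interval of oscillation at most $\delta_j$. Hence $(\mathrm C_j)$ and (P3) give the following. If $\osc(0,t)\ge\delta_j/2$, $\osc(t,t')\le\delta_{j+1}/2$, and $u^1=u^2$ on $[0,t]\times B(R)$, then $u^1=u^2$ on $[0,t']\times B(R-100\omega_*\delta_j)$.

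Let $\sigma_j$ be the first time at which $\osc(0,\cdot)=\delta_j/2$, or $T$ if there is none. We add up the losses of radius. On $[0,\sigma_n]$, the classical bound with (T1) and (T2) gives a loss of at most $\omega_*m_n\delta_n\le\omega_*$. On $[\sigma_j,\sigma_{j-1}]$, for $1\le j\le n$, two applications of (T1) give a loss of at most
$$100\,\omega_*\delta_jm_{j-1}m_j=100\,\omega_*\delta_j^{1-(\gamma+1)(\kappa-1/\kappa)},$$
which is summable in $j$. Finally, $[\sigma_0,T]$ can be cut into intervals of oscillation at most $\delta_1/2$, whose number is bounded independently of $n$. The total loss is thus bounded uniformly in $n$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (ii). If $H=h(p\cdot e)+b\cdot p$, we may drop the linear term. The equation is then solved separately on each line parallel to $e$, and Proposition \ref{prop:1d} applies.

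If $H$ is convex, modify it outside $B(M)$ so that it is convex and $C$-Lipschitz. By \cite[Theorem 1.2]{GGLS20}, the range of dependence is at most $C\sum_{i\in\mathbb Z}|\xi_{\tau_i,\tau_{i+1}}|$. Here the $\tau_i$ are the successive extrema of $\xi$, for which $|\xi_{\tau_i,\tau_{i+1}}|$ equals $\osc(0,\tau_{i+1})$ if $i<0$ and $\osc(\tau_i,T)$ if $i\ge0$. The increments of size in $(r/2,r]$ therefore lie in two time intervals of oscillation at most $r$. By tameness there are at most $Cr^{-1/2}$ of them for $r\le1$, so the sum is finite. If $H$ is concave, replace $(H,\xi)$ by $(-H,-\xi)$.

For the converse, by Proposition \ref{prop:saddle}, it is enough to prove (ii) when $N\ge2$ and $D^2H$ is nowhere indefinite. The graph of $H$ is then a complete smooth hypersurface of $\R^{N+1}$, with nonnegative sectional curvatures by the Gauss equation. Sacksteder's theorem \cite{Sa60} states that such a hypersurface bounds a convex set if one of its sectional curvatures is positive. In that case $H$ is convex or concave. If they all vanish, the theorem of Hartman and Nirenberg \cite{HN59} states that it is invariant under translation by an $(N-1)$-dimensional subspace. This subspace contains no vertical vector, so it projects onto a hyperplane $e^\perp$ of $\R^N$. Hence $H=h(p\cdot e)+b\cdot p$.
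\end{proof}

\subsection{The one-dimensional example}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The upper bound is classical, as $H$ is $1$-Lipschitz. Let $h(p)=\min(p_+,1)$, so that $H=2h-p-1$. If $u$ is a solution for $(h,2\xi)$, then $u(t,x-\xi(t))-\xi(t)$ is one for $(H,\xi)$. The positive variation $V^+$ of $\xi$ satisfies $2V^+-\xi(T)=V_{0,T}(\xi)$. Since $u\mapsto-u(t,-x)$ changes $\xi$ into $-\xi$, we may assume $V^+>0$.

It is therefore enough to show, for the equation with Hamiltonian $h$ and for $0<R<V^+$, that $F(u_0):=u(T,0)$ is not determined by the values of $u_0$ on $(-\infty,R]$. Suppose that it is.

\emph{Step 1: times.} There are times $0=t_0\le s_1<t_1\le\dots\le s_n<t_n$ and positive numbers $\eps,g_1,\dots,g_n$ such that $\sum g_j>R+4\eps$,
\begin{equation}\label{eq:up}
\xi(t_j)=\max_{[s_j,t_j]}\xi>\xi(s_j)+g_j+3\eps,
\end{equation}
and
\begin{equation}\label{eq:down}
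\mbox{either}\quad s_j=t_{j-1}\quad\mbox{or}\quad\max_{[t_{j-1},s_j]}\xi>\xi(s_j)+g_j+3\eps.
\end{equation}
Indeed, take a partition with alternating increments, whose positive increments add up to more than $R$. Consider a rise $\Delta$ following a fall $d$, with $d=0$ if the rise starts at time $0$. Cut it at the first times at which $\xi$ has risen by $\min(d,\Delta)$ and by $\Delta$. Take the $g_j$ slightly smaller than the resulting nonzero rises. We also set $g_0=0$ and $g_{n+1}=1$.

\emph{Step 2: wells and plateaus.} All data below have slopes in $[-K,K+1]$, with $K$ large. The \emph{well} of width $g>0$ is the solution $\phi$ with datum $\max\{-Kx,0,(K+1)(x-g)\}$. By (P2) and approximation,
\begin{equation}\label{eq:well}
\phi(t,x)=\max\{-Kx,\ \alpha(t),\ x-g+\xi(t)+\beta(t),\ (K+1)(x-g)+\xi(t)\},
\end{equation}
where $\alpha,\beta$ are continuous, nondecreasing and start from $0$. The corners satisfy
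$$x_-=-\alpha/K\ \le\ x_0=g+\alpha-\beta-\xi\ \le\ x_+=g+\beta/K,$$
and $\alpha$ is constant while $x_-<x_0$.

At any time, raising $\alpha$ or $\beta$ by at most $g/2$ puts $x_0$ at distance at least $g/2$ from $x_\pm$. With these constants frozen, \eqref{eq:well} is a solution lying above $\phi$ as long as $\xi$ oscillates by at most $g/2$. So $\alpha(T)$ and $\beta(T)$ are bounded independently of $K$. Fix $K$ so that both are at most $K\eps$ for the widths $g_1,\dots,g_{n+1}$. Then
\begin{equation}\label{eq:ab}
\beta+\xi-g-\eps\le\alpha\le\beta+\xi+\eps.
\end{equation}

For $g=g_j$ we have $x_0(t_j)=x_-(t_j)$. Otherwise, let $(\sigma,t_j]$ be the largest subinterval of $(s_j,t_j]$ of this form on which $x_0>x_-$. On it, $x_0-x_-$ decreases by at least $\xi_{\sigma,t_j}\ge0$. It starts from $0$, unless $\sigma=s_j$, when it starts from at most $g_j+2\eps<\xi_{s_j,t_j}$. Both cases are impossible.

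Since $h(1-p)=1-h(p)$, the map $u\mapsto x+\xi(t)-u$ preserves solutions and reverses their order. We call the image of a well a \emph{plateau}. At time $t_j$, the plateau of width $g_j$ has only the slopes $K+1$, $0$ and $-K$.

\emph{Step 3: a chain of cells.} We describe data by listing their affine pieces from left to right. \emph{Floor $j$} has length $g_j$, and slope $0$ for odd $j$, $1$ for even $j$. \emph{Wall $j$} has slope $-K$ for odd $j$, $K+1$ for even $j$. If a datum contains floor $j$, let $\phi_j$ be the translated well ($j$ odd) or plateau ($j$ even) with that floor, and let $\alpha_j,\beta_j$ be its coefficients. The walls have extreme slopes, so $u\le\phi_j$ for odd $j$ and $u\ge\phi_j$ for even $j$.

Put $\lambda_j=(\alpha_j(t_j)+\beta_{j+1}(t_j))/K\le2\eps$, with $\lambda_0=0$. Suppose that floors $j+1$ and $j$ are joined by wall $j$, of length at least $\lambda_j$. Let $z_j$ be the point of this wall at distance $\beta_{j+1}(t_j)/K$ from its left end. Up to time $t_j$, both $\phi_j$ and $\phi_{j+1}$ agree at $z_j$ with the affine solution carrying the wall. Hence
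\begin{equation}\label{eq:pin}
u(t,z_j)=\phi_j(t,z_j)=\phi_{j+1}(t,z_j)\quad\mbox{for }t\le t_j.
\end{equation}

Let $f$ be any datum on $(-\infty,y]$ which ends with floor $j+1$, where $y\ge R-g_1-\dots-g_j$. Let $D_j(\lambda)$ consist of $f$, wall $j$ with length $\lambda$, floor $j$, and an infinite wall $j-1$. We prove by induction on $j\le n$ that, for every such $f$,
\begin{equation}\label{eq:ind}
F(D_j(\lambda))\mbox{ does not depend on }\lambda\in[\lambda_j,\infty].
\end{equation}
For $j=0$ this is our assumption. For the inductive step we may take $j$ odd, by symmetry. Fix a finite $\lambda\ge\lambda_j$. Cut the last wall of $D_j(\lambda)$ at length $\lambda_{j-1}$, and continue with floor $j-1$ and an infinite wall $j-2$. By the induction hypothesis, this does not change $F$. Let $u$ be the resulting solution, and use coordinates in which $\phi_j$ is given by \eqref{eq:well}. We show that
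\begin{equation}\label{eq:gain}
u(t_j,x)\le\max\{-Kx,\ \phi_j(t_j,x)-\eta\}
\end{equation}
for some $\eta>0$ independent of $\lambda$. At time $t_{j-1}$ we have $u\le\phi_j$ and $z_{j-1}=x_+$. To the right of $x_+$, \eqref{eq:pin} and (P3) give $u=\phi_{j-1}$, which is nonincreasing there by Step 2. (For $j=1$, the datum itself is nonincreasing there.)

Suppose $s_j=t_{j-1}$, and let $\theta=\xi(s_j)+\beta(s_j)+\eps$. Then $u(s_j,\cdot)\le\max\{-Kx,\theta\}$, and the right side is a stationary solution. By \eqref{eq:ab} and \eqref{eq:up}, $\alpha(t_j)>\theta$. This gives \eqref{eq:gain}.

In the other case of \eqref{eq:down}, put
$$\theta=\max\Big\{\alpha(t_{j-1}),\ \max_{[t_{j-1},t_j]}\xi+\beta(t_{j-1})-g_j\Big\}.$$
Then $\max\{-Kx,\ \theta,\ x-g_j+\xi(t)+\beta(t_{j-1})\}$ is a solution on $[t_{j-1},t_j]$ lying above $u$. By \eqref{eq:ab}, the fall \eqref{eq:down} forces $\beta(s_j)>\beta(t_{j-1})+\eps$, and the rise \eqref{eq:up} forces $\alpha(t_j)>\alpha(s_j)+\eps$. Using \eqref{eq:ab} again, separately on $[t_{j-1},s_j]$ and on $[s_j,t_j]$, we get $\theta<\alpha(t_j)$. So \eqref{eq:gain} holds in this case too.

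Let $\lambda'=\lambda+\eta/(2K+1)$, and let $u'$ be the solution with datum $D_j(\lambda')$. By \eqref{eq:pin} and (P3), at time $t_j$ it equals $u$ to the left of $z_j$. To the right of $z_j$, it equals $\phi_j$ translated by $\lambda'-\lambda$ along the line $-Kx$. So \eqref{eq:gain} gives $u(t_j,\cdot)\le u'(t_j,\cdot)$, and hence $F(D_j(\lambda))\le F(D_j(\lambda'))$. But $D_j(\lambda)$ is nonincreasing in $\lambda$. Thus $F(D_j(\cdot))$ is constant on $[\lambda_j,\infty)$. Our assumption on $F$ extends this to $\lambda=\infty$, which proves \eqref{eq:ind}.

Finally take $j=n$, which we may suppose odd, and $y=R-\sum_{j=1}^n g_j<-4\eps$. Let $\ell$ be the line carrying wall $n$. Then $F(D_n(\infty))\le\ell(0)$. For $\lambda=2\eps$, the identity \eqref{eq:pin} holds at $y+\eps$ up to time $T$. Therefore $F(D_n(2\eps))=\phi_n(T,0)\ge\ell(y+2\eps)>\ell(0)$, which contradicts \eqref{eq:ind}.
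\end{proof}

\subsection{Brownian signals}

\begin{proof}[Proof of Corollary \ref{cor:BM}]
(a) Almost surely $W$ satisfies \eqref{eq:holder} with $\gamma=2$. The upper bound is H\"older continuity. For the lower bound, the oscillation on an interval of length $\tau$ is less than $\tau^{1/2+\eps}$ with probability at most $C\exp(-c\tau^{-2\eps})$, and the Borel-Cantelli lemma applies to the dyadic intervals. Now use Proposition \ref{prop:1d}.

(b) Let $H$ be as in Theorem \ref{thm:example}, and choose $M_j$ with $\mathbb P(\rho_H^{M_j}(W)\le4^j)\le2^{-j}$. Take disjoint intervals $\{|p-p_j|\le l_jM_j\}$ in $[-1,1]$. Let $\tilde H'(p)=2^{-j}H'((p-p_j)/l_j)$ on the $j$-th interval, and $\tilde H'=0$ elsewhere. Then $\tilde H'$ has bounded variation, so $\tilde H$ is a difference of convex functions. If $u$ is an $M_j$-Lipschitz solution for $H$, then $p_jx+2^{-j}l_ju(t,2^jx)$ is a solution for $\tilde H$, up to a multiple of $W(t)$. Hence $\rho^1_{\tilde H}\ge2^{-j}\rho_H^{M_j}$ for every $j$, and $\rho^1_{\tilde H}(W)=\infty$ almost surely.

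(c) By (P1) and the classical stability for piecewise linear signals, solutions depend continuously on $H\in C^2(B(1))$. So $\rho_H^1(\xi)$ is lower semicontinuous in $H$. By Fatou's lemma, the sets $\{H:\mathbb P(\rho^1_H(W)>n)>1-1/n\}$ are open, and their intersection is the set in question.

It remains to prove density. If $H$ is neither convex nor concave, then $D^2H$ is indefinite or zero at some interior point. Otherwise $\{D^2H\ge0\}$ and $\{D^2H\le0\}$ would disconnect the open ball. An arbitrarily small $C^2$ perturbation makes $H$ an indefinite quadratic polynomial near that point, and Theorem \ref{thm:ruled} then applies.
\end{proof}

\end{document}
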